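\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{^{\mathsf T}}

\title{A short proof for a variant of the Erd\H{o}s--Gy\'arf\'as problem for $K_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon's work on graph codes leads to the problem of colouring the edges of $K_n$ with few colours so that every copy of a fixed graph has a colour class of odd size. Yip proved that $e^{O(\log^{2/3}n)}$ colours suffice when the fixed graph is $K_8$.

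We give a short, self-contained proof of this theorem. Placing vector weights on the vertices replaces the analysis of eight-vertex configurations by a single induction with two cases. The same induction handles $K_t$ for every even $t$, with $e^{O(\log^{1-1/h}n)}$ colours where $h=\log_2t+O(1)$. The general bound known previously, due to Zhang, has $h=t$.
\end{abstract}

\section{Introduction}

An error correcting code is a set of binary strings, no two of which differ in only a few positions. Alon \cite{alon} studied a version in which the positions are the edges of $K_n$ and the forbidden differences are the copies of a fixed graph $H$. A subspace of $\F^{E(K_n)}$ containing the edge set of no copy of $H$ is called a \emph{linear $H$-code}, and $d_H^{\mathrm{lin}}(n)$ denotes the largest density of such a subspace. Dense codes arise from the following kind of colouring.

\begin{df}
An edge-colouring of $K_n$ is \emph{$H$-odd} if in every copy of $H$ some colour appears an odd number of times. We write $r_H(n)$ for the minimum number of colours in such a colouring.
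\end{df}

Indeed, for each $H$ there are constants $c,C>0$ with
\begin{equation}\label{eq:codes}
d_H^{\mathrm{lin}}(n)\geq c\cdot r_H(n)^{-C};
\end{equation}
see \cite{alon,versteegen}. One colour suffices if $H$ has an odd number of edges, so the cliques of interest are the $K_t$ with $t\equiv0,1\pmod 4$. Ge, Xu and Zhang \cite{gxz} conjectured that $r_{K_t}(n)=n^{o(1)}$ for all such $t\geq4$. For $t=4$ this follows from a colouring of Cameron and Heath \cite{ch}. The case $t=5$ was settled in \cite{gxz} and, independently, by Bennett, Heath and Zerbib \cite{bhz}. Our subject is the next case.

\begin{thm}[Yip \cite{yip}]\label{thm:k8}
We have $r_{K_8}(n)=e^{O(\log^{2/3}n)}$.
\end{thm}

Yip first constructs colourings in which every $K_4$ has an edge of a unique colour. He then determines how an offending set of eight vertices could lie in a grid, and excludes the possibilities by a nested case analysis. Li, Yan and Ye \cite{lyy} extended the bound to $K_9$ and $K_{12}$. Their Section 3 contains a shorter treatment of $K_8$, which still relies on Yip's colourings for $K_4$ and on a classification of eight-vertex sets. Very recently, Zhang \cite{zhang} proved the whole conjecture by a partition refinement argument, obtaining $r_{K_t}(n)=e^{O_t(\log^{1-1/t}n)}$. For $K_8$ this gives the exponent $7/8$, so it does not imply Theorem \ref{thm:k8}.

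We prove Theorem \ref{thm:k8} without classifying any configurations and without a separate result on $K_4$. The number eight plays no special role, and Theorem \ref{thm:k8} is the case $h=3$, $t=8$ of the following statement.

\begin{thm}\label{thm:even}
Let $h\geq2$ be an integer and let $t$ be even with $2\leq t<3\cdot2^{h-1}$. Then
\[
r_{K_t}(n)=e^{O_h(\log^{1-1/h}n)}.
\]
\end{thm}

By (\ref{eq:codes}), this has a consequence for codes.

\begin{cor}
For $h$ and $t$ as in Theorem \ref{thm:even}, we have $d_{K_t}^{\mathrm{lin}}(n)\geq e^{-O_h(\log^{1-1/h}n)}$.
\end{cor}

To our knowledge, Theorem \ref{thm:even} is new for every $t\geq16$ divisible by four. For example, it lowers the exponent for $K_{16}$ from $15/16$ to $3/4$. For $K_{12}$ the bound in \cite{lyy} is better than ours, and we do not treat odd $t$.

The colouring we use is not new. It belongs to the family of Mubayi \cite{mubayi} and of Conlon, Fox, Lee and Sudakov \cite{cfls}, with signs added as in \cite{ch,bhz}. It amounts to repeating Yip's amalgamation with a fixed auxiliary colouring, and up to notation it is the colouring in \cite{zhang}, with fewer levels. The grid viewpoint and the use of vertical edges come from \cite{yip}. Reducing columns modulo two, and exploiting columns of even size, are ideas present in \cite{lyy,zhang}. Our contribution is the induction hypothesis in Definition \ref{df:good}, and the proof that each level of the construction doubles the number of vertices for which it holds.

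\textbf{Organisation of the paper.} Section \ref{sec:construction} describes the colouring and states the inductive step, Proposition \ref{prop:double}. Section \ref{sec:obs} records some direct consequences of the definitions. Section \ref{sec:proof} proves the proposition and deduces both theorems.

\textbf{Notation.} Vertex sets are finite and non-empty, and $\mathfrak c(c)$ is the number of colours of a colouring $c$. Vectors are column vectors over $\F$. The \emph{support} of a function is the set on which it is non-zero. In a grid $X\times Y$, \emph{row $y$} is $X\times\{y\}$ and \emph{column $x$} is $\{x\}\times Y$. An ordered pair of distinct points in the same column is \emph{vertical}.

\section{The inductive construction}\label{sec:construction}

It is convenient to colour ordered pairs. A \emph{pair colouring} of $V$ is a colouring of $V\times V$ in which the diagonal $\{(v,v):v\in V\}$ is one of the colour classes. Our starting point is the \emph{order colouring} of a linearly ordered set, whose three colours record whether $u<v$, $u=v$ or $u>v$. We enlarge it by the following operation.

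\begin{df}
Let $d$ be a pair colouring of $Y$ and let $k\geq0$. The pair colouring $d^{(k)}$ of $Y^k$ is given by
\[
d^{(k)}(u,v)=\bigl(d(u_1,v_1),\dots,d(u_k,v_k),\,\delta(u,v)\bigr),
\]
where $\delta(u,v)=(u_i,v_i)$ for the least $i$ with $u_i\neq v_i$, and $\delta(u,u)=*$.
\end{df}

Since $\delta$ takes at most $|Y|(|Y|-1)+1\leq|Y|^2$ values,
\begin{equation}\label{eq:count}
\mathfrak c(d^{(k)})\leq\mathfrak c(d)^k\,|Y|^2.
\end{equation}

We now define the property that will be carried through the construction.

\begin{df}\label{df:good}
A \emph{weighting} of $V$ is a map $w:V\to\F^m$, for any $m\geq1$. For $E\subseteq V\times V$, define the $m\times m$ matrix
\[
w[E]=\sum_{(u,v)\in E}w(u)\,w(v)\T.
\]
A pair colouring of $V$ \emph{detects} $w$ if $w[E]=zz\T$ for some union $E$ of its colour classes and some vector $z\neq0$. It is \emph{$t$-good} if it detects every non-zero weighting whose support has at most $t$ elements.
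\end{df}

When $m=1$, a weighting is the indicator of a set $S$, and it is detected exactly when some colour appears an odd number of times in $S\times S$. We allow larger $m$ so that a whole row of a grid can be treated as one weighted vertex. The theorems will follow from the next statement, applied twice in the case of $K_8$.

\begin{prop}\label{prop:double}
If $d$ is $t$-good, then $d^{(k)}$ is $(2t+1)$-good for every $k\geq0$.
\end{prop}

\section{Preliminary observations}\label{sec:obs}

Only two features of $d^{(k)}$ are needed.

\begin{obs}\label{obs:grid}
Let $k\geq1$ and view $Y^k$ as the grid $X\times Y$, where $X=Y^{k-1}$. The colour of a pair $((x,y),(x',y'))$ under $d^{(k)}$ determines
\begin{enumerate}[label=\alph*)]
\item the colours $d^{(k-1)}(x,x')$ and $d(y,y')$;
\item whether the pair is vertical and, if it is, the value of $y$.
\end{enumerate}
\end{obs}

Indeed, the diagonal is a colour class of $d$, so the first $k$ entries of the colour show whether $x=x'$ and whether $y=y'$. The last entry equals $\delta(x,x')$ if $x\neq x'$, and equals $(y,y')$ if the pair is vertical.

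\begin{obs}\label{obs:sum}
If $z=\sum_{v\in V}w(v)$ is non-zero, then every pair colouring of $V$ detects $w$, because $w[V\times V]=zz\T$.
\end{obs}

\begin{lem}\label{lem:base}
The order colouring is $2$-good.
\end{lem}

\begin{proof}
By Observation \ref{obs:sum}, we need only consider a weighting $w$ whose support consists of two vertices with the same weight $z$. Then $w[E]=zz\T$ for the colour class $E=\{(u,v):u<v\}$.
\end{proof}

Finally, we return from ordered pairs to edges.

\begin{lem}\label{lem:edges}
Let $t\geq2$ be even and let $c$ be a $t$-good pair colouring of $V$. Then $r_{K_t}(n)\leq\mathfrak c(c)^2$ for all $n\leq|V|$.
\end{lem}

\begin{proof}
Order $V$ and give the edge $uv$, where $u<v$, the colour $(c(u,v),c(v,u))$. Suppose that a set $S$ of $t$ vertices spans an even number of edges of each colour. Then each colour of $c$ appears an even number of times among the pairs $(u,v)\in S\times S$ with $u<v$, and likewise among those with $u>v$. The $t$ pairs with $u=v$ share one colour, and $t$ is even. So $c$ does not detect the indicator of $S$, a contradiction. The edge-colouring is therefore $K_t$-odd, as is its restriction to any $n$ vertices.
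\end{proof}

\section{A $K_8$-odd edge-colouring with $e^{O(\log^{2/3}n)}$ colours}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
We use induction on $k$. For $k=0$ there is just one vertex, and Observation \ref{obs:sum} applies. Let $k\geq1$, write $Y^k=X\times Y$ as above, and let $w:X\times Y\to\F^m$ be a non-zero weighting supported on at most $2t+1$ points. Stack the weights in each row into one long vector,
\[
W(y)=\bigl(w(x,y)\bigr)_{x\in X}\in\F^{m|X|}.
\]
This defines a non-zero weighting $W$ of $Y$.

\textbf{Case 1:} $d$ does not detect $W$.

By Observation \ref{obs:sum} we have $\sum_yW(y)=0$, that is, $w$ sums to zero on every column. Also, since $d$ is $t$-good, the support of $w$ meets at least $t+1$ rows. As it has at most $2t+1$ points, it meets some row $y_0$ in exactly one point $(x_0,y_0)$.

Let $E$ be the set of vertical pairs whose first point lies in row $y_0$. By Observation \ref{obs:grid}(b), this is a union of colour classes of $d^{(k)}$. Only the pairs starting at $(x_0,y_0)$ contribute to $w[E]$, and column $x_0$ sums to zero, so
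\[
w[E]=w(x_0,y_0)\sum_{y\neq y_0}w(x_0,y)\T=w(x_0,y_0)\,w(x_0,y_0)\T.
\]
Hence $d^{(k)}$ detects $w$.

\textbf{Case 2:} $d$ detects $W$.

Choose a union $D$ of colour classes of $d$ and a vector $A\neq0$ with $W[D]=AA\T$. Write $A=(a(x))_{x\in X}$ with $a(x)\in\F^m$. Comparing the $m\times m$ blocks of $W[D]$ and $AA\T$ gives
\begin{equation}\label{eq:blocks}
\sum_{(y,y')\in D}w(x,y)\,w(x',y')\T=a(x)\,a(x')\T\qquad\text{for all }x,x'\in X.
\end{equation}
Taking $x'=x$ shows that $a(x)=0$ whenever $w$ vanishes on column $x$. Thus $a$ is a non-zero weighting of $X$ supported on at most $2t+1$ points. By induction, $a[C]=zz\T$ for some union $C$ of colour classes of $d^{(k-1)}$ and some $z\neq0$.

Let $E$ be the set of pairs $((x,y),(x',y'))$ with $(x,x')\in C$ and $(y,y')\in D$. By Observation \ref{obs:grid}(a), this is a union of colour classes of $d^{(k)}$. Summing (\ref{eq:blocks}) over $(x,x')\in C$ gives $w[E]=a[C]=zz\T$. Hence $d^{(k)}$ detects $w$.
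\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:k8} and \ref{thm:even}]
Given $n\geq2$, put $k=\lceil(\log_2n)^{1/h}\rceil$. Let $c_1$ be the order colouring on $2^k$ vertices, and let $c_{j+1}=c_j^{(k)}$ for $j\geq1$. Then $c_j$ has $2^{k^j}$ vertices. Starting from $\mathfrak c(c_1)=3\leq2^2$, inequality (\ref{eq:count}) gives $\mathfrak c(c_j)\leq2^{2jk^{j-1}}$ by induction on $j$.

By Lemma \ref{lem:base} and Proposition \ref{prop:double}, the colouring $c_1$ is $2$-good, $c_2$ is $5$-good, $c_3$ is $11$-good, and in general $c_j$ is $(3\cdot2^{j-1}-1)$-good. In particular, $c_h$ is $t$-good. It has at least $n$ vertices, so Lemma \ref{lem:edges} yields
\[
r_{K_t}(n)\leq2^{4hk^{h-1}}=e^{O_h(\log^{1-1/h}n)}.
\]
For $t=8$ and $h=3$ this reads $r_{K_8}(n)\leq2^{12\lceil(\log_2n)^{1/3}\rceil^2}=e^{O(\log^{2/3}n)}$.
\end{proof}

\end{document}
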